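\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\Span}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A short construction of formal conserved quantities]
{A short construction of formal conserved quantities for isothermic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isothermic surface in $S^n$ carries a pencil $\D+t\eta$ of flat
connections. Burstall and Santos proved that, off the zeros of $\eta$,
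the pencil has a parallel section which is a formal Laurent series in
$t$: locally for every $n$ and globally for $n=3$. We give a short proof
in which the identity $\D^2=0$ replaces all calculation with the Gauss
and Codazzi equations. As an application, we show that the zeros of
$\eta$ need not be excluded.
\end{abstract}

\maketitle

\textbf{Keywords:} isothermic surfaces, flat connections, formal
conserved quantities.

\medskip

\textbf{MSC:} 53A31, 53A05.

\section*{Introduction}

A surface is isothermic when its curvature lines can be parametrised
conformally. The transformations of such surfaces go back to Darboux and
Bianchi \cite{Dar99,Bia05} and, since the work of
Cie\'sli\'nski--Goldstein--Sym \cite{CieGolSym95}, have been understood
as part of soliton theory. They can all be derived from one object, a
pencil of flat connections $\D+t\eta$ on the trivial $\R^{n+1,1}$-bundle
over the surface \cite{BurDonPedPin11,Her03}.

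Developing an idea of Burstall and Calderbank, Burstall and Santos
\cite{BurSan12} studied the surfaces for which this pencil has a parallel
section that is polynomial in $t$. This is a strong restriction, which in
degree $1$ and codimension $1$ picks out the surfaces of constant mean
curvature in space-forms. In \cite{BurSan14}, answering a question of
Hitchin, they showed that the restriction disappears if one allows formal
series $p(t)=\sum_{i\leq0}p_it^i$. Off the zero set $Z$ of $\eta$, such
\emph{formal conserved quantities} always exist locally, and the series
$\bigl(p(t),p(t)\bigr)$ can be prescribed. For a surface $\Sigma\to S^3$,
they exist on all of $\Sigma\setminus Z$ and that series determines them
up to sign. The proof expands each $p_i$ in a moving frame to obtain an
overdetermined recursion involving the Schwarzian derivative and Hopf
differential of \cite{BurPedPin02}. Calculations with the conformal Gauss
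and Codazzi equations then show that one equation of the recursion is
redundant, that a second preserves reality and that a third is
integrable.

Our aim is to prove these results without such calculations. We have to
solve $\D p_i+\eta p_{i-1}=0$ for all $i\leq0$. If $p_{i-1}$ solves one
of these equations, then $\eta p_{i-1}$ is exact, hence closed. We shall
see that closedness alone lets us correct $p_{i-1}$, by a section of
$\ker\eta$, so that the next equation is solvable too. The correction is
the single formula \eqref{eq:correction}. Section~\ref{sec:fcq} contains
the whole argument. In Section~\ref{sec:zeros}, we add an elementary
division lemma and obtain a stronger result: the same conclusions hold at
the points of $Z$. Thus an isothermic surface in $S^3$, of any topology,
has a formal conserved quantity defined everywhere.

Several ingredients have precedents. Producing a chain of closed forms
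from two anticommuting differentials, here $\D$ and $\eta\wedge$, is the
method of Br\'ezin--Itzykson--Zinn-Justin--Zuber \cite{BreItzZinZub79},
as formalised by Dimakis--M\"uller-Hoissen \cite{DimMul00}. That method
inverts one of the differentials on its closed forms, whereas we need to
invert $\eta\wedge$, for which this is impossible; hence the correction.
Fixing the kernel component of one coefficient by solvability of the next
equation is familiar from the theory of formal Killing fields, see
\cite{BurFerPedPin93}. Finally, Proposition~\ref{prop:top} is from
\cite{BurSan12,BurSan14}, and the idea of patching local solutions by
prescribing $\bigl(p(t),p(t)\bigr)$ is from \cite{BurSan14}; we supply
proofs of both. Some results of \cite{BurSan14} are reported there to
have another treatment in the thesis \cite{San08}, which we have not
seen.

\section{Preliminaries}

\subsection{The conformal sphere}

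Let $n\geq3$. We identify $S^n$ with the space of null lines in
$\R^{n+1,1}$, and $\bigwedge^2\R^{n+1,1}$ with the skew endomorphisms of
$\R^{n+1,1}$ by
\begin{equation*}
(x\wedge y)w=(x,w)y-(y,w)x.
\end{equation*}
Throughout, $\Sigma$ is a connected Riemann surface and all data are
smooth. A map $\Sigma\to S^n$ is a null line subbundle $\Lambda$ of
$\Sigma\times\R^{n+1,1}$. A \emph{section}, with no bundle named, is a
section of this trivial bundle.

\subsection{The normal bundle of a conformal immersion}
\label{sec:normal}

Let $\Lambda$ be a conformal immersion. A holomorphic coordinate $z=u+iv$
singles out the future-pointing section $\psi$ of $\Lambda$ for which
$\psi_u,\psi_v$ are orthonormal. The \emph{central sphere congruence} is
the bundle
\begin{equation*}
V=\Span{\psi,\psi_u,\psi_v,\psi_{uu}+\psi_{vv}},
\end{equation*}
of signature $(3,1)$. Passing to another coordinate $w$ replaces $\psi$
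by $|w'|\psi$ and changes this frame by a block triangular matrix whose
diagonal blocks are $|w'|$, a rotation and $|w'|^{-1}$. So $V$ is
globally defined and orientable. Hence $V^\perp$ is an orientable,
positive definite bundle of rank $n-2$, and we have an orthogonal sum
\begin{equation}\label{eq:sum}
\Lambda^\perp=\Lambda\oplus\Span{\psi_u}\oplus\Span{\psi_v}\oplus V^\perp.
\end{equation}
Let $\pi$ be orthogonal projection onto $V^\perp$ and $D=\pi\circ\D$ the
induced metric connection on $V^\perp$. A section of $V^\perp$ is
\emph{parallel} if $D$ annihilates it.

For any section $p$, set
\begin{equation*}
\tau(p)=(p_u,\psi_u)+(p_v,\psi_v).
\end{equation*}
If $\xi\in\Gamma(V^\perp)$, then $\tau(\xi)=-(\xi,\psi_{uu}+\psi_{vv})=0$.
Therefore, for any function $f$,
\begin{equation}\label{eq:shift}
\tau(f\psi+\xi)=2f,\qquad \pi\,\D(f\psi+\xi)=D\xi.
\end{equation}

\subsection{Isothermic surfaces}

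We use the same definition as \cite{BurSan14}, which comes from
\cite{BurDonPedPin11,Her03}.

\begin{definition}
An \emph{isothermic surface} is a pair $(\Lambda,\eta)$, where
$\Lambda:\Sigma\to S^n$ is a conformal immersion and $\eta\not\equiv0$ is
a closed $1$-form with values in $\Lambda\wedge\Lambda^\perp$.
\end{definition}

The one fact about isothermic surfaces that we quote is the standard
normal form of $\eta$ (see \cite[\S1.3.1]{BurSan12}): there is a
holomorphic quadratic differential on $\Sigma$, locally $Q\,\D z^2$, such
that
\begin{equation}\label{eq:normal-form}
\eta=-\psi\wedge(Q\psi_{\bar z}\,\D z+\bar Q\psi_z\,\D\bar z).
\end{equation}
The zero set $Z$ of $\eta$ is therefore discrete, and near any other
point we can choose $z$ so that $Q=1$. We call such a coordinate
\emph{adapted}. In an adapted coordinate,
$\eta=-\psi\wedge(\psi_u\D u-\psi_v\D v)$, that is,
\begin{equation}\label{eq:eta}
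\eta p=\bigl((\psi_u,p)\psi-(\psi,p)\psi_u\bigr)\D u
-\bigl((\psi_v,p)\psi-(\psi,p)\psi_v\bigr)\D v.
\end{equation}
In particular, $\eta p=0$ exactly when $p$ is a section of
$\Lambda\oplus V^\perp$.

Adapted coordinates are curvature line coordinates, and we recall two
classical consequences. The equation $\D\eta=0$ says that
$\psi\wedge\psi_{uv}=0$, so $\psi_{uv}$ lies in $\Lambda$. For
$\xi\in\Gamma(V^\perp)$, it follows that $\xi_u\perp\psi,\psi_v$ and
$\xi_v\perp\psi,\psi_u$. By \eqref{eq:sum}, this gives Rodrigues'
equations:
\begin{equation}\label{eq:rodrigues}
\xi_u-D_u\xi\in\Span{\psi,\psi_u},\qquad
\xi_v-D_v\xi\in\Span{\psi,\psi_v}.
\end{equation}
Differentiating the first in $v$ and the second in $u$, we get
$D_vD_u\xi=\pi\xi_{uv}=D_uD_v\xi$. Thus $D$ is flat off $Z$ and so, by
continuity, on $\Sigma$.

\section{Formal conserved quantities}\label{sec:fcq}

Fix an isothermic surface $(\Lambda,\eta)$ in $S^n$. We extend the inner
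product bilinearly to formal series in $t^{-1}$.

\begin{definition}
A \emph{formal conserved quantity} is a formal series
$p(t)=\sum_{i\leq0}p_it^i$ of sections, with \emph{top term}
$p_0\not\equiv0$, such that $(\D+t\eta)p(t)=0$.
\end{definition}

Call $\hat p$ a \emph{successor} of $p$ if $\D p+\eta\hat p=0$. The
equation $(\D+t\eta)p(t)=0$ then says that $\eta p_0=0$ and that each
$p_{i-1}$ is a successor of $p_i$. Everything rests on the following
lemma.

\begin{lemma}\label{lem:key}
On the domain of an adapted coordinate, let $p$ be a section such that
$\eta p$ is closed. Then:
\begin{enumerate}
\item\label{it:psi} $(\psi,\D p)=0$;
\item\label{it:closed} $(N,\D p)$ is closed, for each parallel section
$N$ of $V^\perp$;
\item\label{it:succ} $p$ has a successor if and only if $\tau(p)=0$ and
$\pi\,\D p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eta$ and $\eta p$ are closed, $\eta\wedge\D p=0$. By
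\eqref{eq:eta}, this reads
\begin{equation*}
\bigl((\psi_u,p_v)+(\psi_v,p_u)\bigr)\psi
-(\psi,p_v)\psi_u-(\psi,p_u)\psi_v=0,
\end{equation*}
so all three coefficients vanish. This proves (\ref{it:psi}), whose
exterior derivative gives $(\psi_u,p_v)=(\psi_v,p_u)$. These two
functions also have sum zero, so both vanish. Thus
\begin{equation}\label{eq:perp}
p_v\perp\Span{\psi,\psi_u},\qquad p_u\perp\Span{\psi,\psi_v}.
\end{equation}

If $N$ is parallel, \eqref{eq:rodrigues} and \eqref{eq:perp} give
$(N_u,p_v)=0=(N_v,p_u)$, and (\ref{it:closed}) follows.

Finally, by \eqref{eq:sum} and \eqref{eq:perp}, there are functions
$a,a',b,c$ with
\begin{equation*}
\D p=(a\psi_u+b\psi)\D u+(a'\psi_v+c\psi)\D v+\pi\,\D p,
\qquad a+a'=\tau(p).
\end{equation*}
Comparing with \eqref{eq:eta}, we see that $\hat p$ is a successor of $p$
exactly when $a+a'=0$, $\pi\,\D p=0$ and
\begin{equation*}
(\psi,\hat p)=a,\qquad(\psi_u,\hat p)=-b,\qquad(\psi_v,\hat p)=c.
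\end{equation*}
These last three equations can always be solved for $\hat p$, because
$\psi,\psi_u,\psi_v$ are pointwise independent. This proves
(\ref{it:succ}).
\end{proof}

A first consequence is a known constraint on formal conserved quantities.

\begin{proposition}[{\cite{BurSan12,BurSan14}}]\label{prop:top}
Let $p(t)$ be a formal conserved quantity on a connected open set. Then
$p_0$ is a parallel section of $V^\perp$ and $\bigl(p(t),p(t)\bigr)$ has
constant coefficients.
\end{proposition}

\begin{proof}
By continuity, we may work off $Z$, in an adapted coordinate. Since
$\eta p_0=0$, we have $p_0=f\psi+\xi$ with $\xi\in\Gamma(V^\perp)$. Since
$p_0$ has a successor, Lemma~\ref{lem:key}(\ref{it:succ}) and
\eqref{eq:shift} give $f=0$ and $D\xi=0$. Moreover,
$\D\bigl(p(t),p(t)\bigr)=-2t\bigl(\eta p(t),p(t)\bigr)=0$, as $\eta$ is
skew.
\end{proof}

We now come to the main result.

\begin{theorem}[{\cite[Theorem~2.5]{BurSan14}}]\label{th:local}
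Every isothermic surface in $S^n$ has a formal conserved quantity near
each point of $\Sigma\setminus Z$. More precisely, on a simply connected
domain $U$ of an adapted coordinate, every non-zero parallel section
$p_0$ of $V^\perp$ is the top term of one.
\end{theorem}

\begin{proof}
As $D$ is flat, $V^\perp$ has a parallel orthonormal frame
$N_1,\dots,N_{n-2}$ on $U$; in particular, such $p_0$ exist. We have
$\eta p_0=0$, and $p_0$ has a successor by \eqref{eq:shift} and
Lemma~\ref{lem:key}(\ref{it:succ}).

Suppose that $p_i$ has been chosen and has a successor $p$. Then
$\eta p=-\D p_i$ is closed, so Lemma~\ref{lem:key}(\ref{it:closed})
provides functions $f_k$ on $U$ with $\D f_k=(N_k,\D p)$. Set
\begin{equation}\label{eq:correction}
p_{i-1}=p-\half\tau(p)\psi-\sum_{k=1}^{n-2}f_kN_k.
\end{equation}
Then $\eta p_{i-1}=\eta p$, so $p_{i-1}$ is a successor of $p_i$ and
$\eta p_{i-1}$ is closed. By \eqref{eq:shift}, $\tau(p_{i-1})=0$ and
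$\pi\,\D p_{i-1}=0$. Hence $p_{i-1}$ has a successor in its turn, by
Lemma~\ref{lem:key}(\ref{it:succ}), and the induction continues.
\end{proof}

To prescribe $\bigl(p(t),p(t)\bigr)$, it is enough to rescale. From now
on, $r(t)=\sum_{i\leq0}r_it^i$ is any formal series with constant real
coefficients and $r_0>0$.

\begin{proposition}[{\cite[Proposition~2.6]{BurSan14}}]\label{prop:norm}
In Theorem~\ref{th:local}, if $(p_0,p_0)=r_0$, then $p(t)$ can be chosen
with $\bigl(p(t),p(t)\bigr)=r(t)$.
\end{proposition}

\begin{proof}
Take any formal conserved quantity $p(t)$ with top term $p_0$. By
Proposition~\ref{prop:top}, $r(t)/\bigl(p(t),p(t)\bigr)$ lies in
$1+t^{-1}\R[[t^{-1}]]$. The binomial series gives it a square root $s(t)$
of the same form, and $s(t)p(t)$ is as required.
\end{proof}

In codimension $1$, this normalisation leaves no freedom, so the local
solutions fit together.

\begin{theorem}[{\cite[Theorem~2.7]{BurSan14}}]\label{th:global}
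If $n=3$, then $\Sigma\setminus Z$ carries a formal conserved quantity
$p(t)$ with $\bigl(p(t),p(t)\bigr)=r(t)$, and $-p(t)$ is the only other
one.
\end{theorem}

\begin{proof}
The line bundle $V^\perp$ is orientable, so has a global section $N$ with
$(N,N)=r_0$. This is parallel. On a connected open set,
Proposition~\ref{prop:top} shows that any formal conserved quantity has
top term $cN$, for a constant $c\neq0$, and $c=\pm1$ if
$\bigl(p(t),p(t)\bigr)=r(t)$. Call $p(t)$ \emph{normalised} if
$\bigl(p(t),p(t)\bigr)=r(t)$ and $p_0=N$.

Suppose that $p(t)\neq\tilde p(t)$ are both normalised on a connected
open set. Then $p(t)-\tilde p(t)$ is a power of $t$ times a formal
conserved quantity, with top term $cN$, say. So
\begin{equation*}
\bigl(p(t)-\tilde p(t),p(t)+\tilde p(t)\bigr)=r(t)-r(t)=0
\end{equation*}
has leading coefficient $2cr_0\neq0$, which is absurd. The normalised
local solutions given by Proposition~\ref{prop:norm} therefore agree on
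overlaps, and define the unique normalised solution on the connected set
$\Sigma\setminus Z$.
\end{proof}

On a torus, a non-zero holomorphic quadratic differential has no zeros,
so $Z$ is empty and we recover:

\begin{corollary}[{\cite[Corollary~2.8]{BurSan14}}]
An isothermic torus in $S^3$ has, up to sign, exactly one globally
defined formal conserved quantity with $\bigl(p(t),p(t)\bigr)=r(t)$.
\end{corollary}

As in \cite{BurSan14}, no integration is needed to compute $p(t)$ when
$n=3$. Indeed, $\D p_i$ determines $p_{i-1}$ modulo
$\Lambda\oplus V^\perp$, the equation $\tau(p_{i-1})=0$ fixes the
component in $\Lambda$, and the coefficient of $t^{i-1}$ in
$\bigl(p(t),p(t)\bigr)=r(t)$ fixes the component in $V^\perp$.

\section{Formal conserved quantities at the zeros of
\texorpdfstring{$\eta$}{eta}}\label{sec:zeros}

Formula \eqref{eq:correction} makes sense in any holomorphic coordinate.
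The only difficulty at a point of $Z$ is that finding a successor
involves division by $Q$. The quotient is real, however, and this forces
it to be smooth.

\begin{lemma}\label{lem:division}
Let $a$ be a smooth real function on a punctured disc about $0\in\C$ and
let $m\in\mathbb{N}$. If $z^ma$ extends smoothly over $0$, then so does
$a$.
\end{lemma}

\begin{proof}
Let $F$ be the extension of $z^ma$. Since $a$ is real,
$\bar z^mF=z^m\bar F$. So $z^m$ divides every monomial in the Taylor
series of $F$ at $0$, written in $z,\bar z$. For each $k$, we can
therefore write $F=z^mP+R$, where $P$ is a polynomial in $z,\bar z$ and
$R$ is smooth with all derivatives of order at most $k+m$ vanishing at
$0$. By the Leibniz rule, the derivatives of $R/z^m$ of order $j\leq k$
are $O(|z|^{k+1-j})$. Thus $a=P+R/z^m$ has a $C^k$ extension, for every
$k$.
\end{proof}

\begin{lemma}\label{lem:key2}
Lemma~\ref{lem:key} holds on the domain $U$ of any holomorphic
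coordinate, whether or not $U$ meets $Z$.
\end{lemma}

\begin{proof}
Items (\ref{it:psi}) and (\ref{it:closed}) do not depend on the
coordinate, so they hold off $Z$ and then, by continuity, on $U$. Because
of (\ref{it:psi}), passing to a new coordinate $w$ multiplies $\tau(p)$
by $|w'|^{-1}$. So the conditions in (\ref{it:succ}) do not depend on the
coordinate either, and their necessity also follows by continuity.

Suppose that these conditions hold. By Lemma~\ref{lem:key}, $p$ has a
successor $\hat p$ near each point of $U\setminus Z$, unique modulo
$\Lambda\oplus V^\perp$. Hence $a=(\psi,\hat p)$ is a well-defined smooth
real function on $U\setminus Z$. From \eqref{eq:normal-form},
\begin{equation*}
p_z=Q\bigl(a\psi_{\bar z}-(\psi_{\bar z},\hat p)\psi\bigr),
\qquad\text{so that}\qquad Qa=2(p_z,\psi_z).
\end{equation*}
Thus $Qa$ extends smoothly to $U$. Near a zero $z_0$, the function $Q$ is
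$(z-z_0)^m$ times a non-vanishing holomorphic function, so $a$ extends
smoothly to $U$ by Lemma~\ref{lem:division}.

Now choose a smooth section $\tilde p$ on $U$ with $(\psi,\tilde p)=a$
and $(\D\psi,\tilde p)=\D a$. Each $\eta\hat p$ is closed, so
Lemma~\ref{lem:key}(\ref{it:psi}) gives $(\psi,\D\hat p)=0$, that is,
$(\D\psi,\hat p)=\D a$. Therefore $\tilde p-\hat p$ is orthogonal to
$\psi,\psi_u,\psi_v$, and $\eta\tilde p=\eta\hat p=-\D p$ off $Z$. By
continuity, $\tilde p$ is a successor of $p$ on $U$.
\end{proof}

We can now remove $Z$ from the results of Section~\ref{sec:fcq}.

\begin{theorem}\label{th:zeros}
Let $(\Lambda,\eta)$ be an isothermic surface in $S^n$.
\begin{enumerate}
\item\label{it:sc} If $\Sigma$ is simply connected, every parallel
section $p_0$ of $V^\perp$ with $(p_0,p_0)=r_0$ is the top term of a
formal conserved quantity on $\Sigma$ with $\bigl(p(t),p(t)\bigr)=r(t)$.
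\item\label{it:three} If $n=3$, then, whatever the topology of $\Sigma$,
there is a formal conserved quantity on all of $\Sigma$ with
$\bigl(p(t),p(t)\bigr)=r(t)$. It is unique up to sign.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (\ref{it:sc}), $\Sigma$ is not the Riemann sphere, since it
carries a non-zero holomorphic quadratic differential. By uniformisation,
it has a global holomorphic coordinate. The proofs of
Theorem~\ref{th:local} and Proposition~\ref{prop:norm} now apply with
$U=\Sigma$ and Lemma~\ref{lem:key2} in place of Lemma~\ref{lem:key}.

For (\ref{it:three}), apply (\ref{it:sc}) to discs covering $\Sigma$ and
patch the normalised solutions as in the proof of
Theorem~\ref{th:global}, which also gives uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bia05}
L.~Bianchi, \emph{Ricerche sulle superficie isoterme e sulla deformazione
delle quadriche}, Ann. Mat. Pura Appl. (3) \textbf{11} (1905), 93--157.

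\bibitem{BreItzZinZub79}
E.~Br\'ezin, C.~Itzykson, J.~Zinn-Justin and J.-B.~Zuber, \emph{Remarks
about the existence of non-local charges in two-dimensional models},
Phys. Lett. B \textbf{82} (1979), 442--444.

\bibitem{BurDonPedPin11}
F.E.~Burstall, N.M.~Donaldson, F.~Pedit and U.~Pinkall, \emph{Isothermic
submanifolds of symmetric $R$-spaces}, J. Reine Angew. Math.
\textbf{660} (2011), 191--243.

\bibitem{BurFerPedPin93}
F.E.~Burstall, D.~Ferus, F.~Pedit and U.~Pinkall, \emph{Harmonic tori in
symmetric spaces and commuting Hamiltonian systems on loop algebras},
Ann. of Math. (2) \textbf{138} (1993), 173--212.

\bibitem{BurPedPin02}
F.E.~Burstall, F.~Pedit and U.~Pinkall, \emph{Schwarzian derivatives and
flows of surfaces}, Contemp. Math. \textbf{308} (2002), 39--61.

\bibitem{BurSan12}
F.E.~Burstall and S.D.~Santos, \emph{Special isothermic surfaces of type
$d$}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 571--591. Numbering as
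in arXiv:1006.3175.

\bibitem{BurSan14}
F.E.~Burstall and S.D.~Santos, \emph{Formal conserved quantities for
isothermic surfaces}, Geom. Dedicata \textbf{172} (2014), 191--205.
Numbering as in arXiv:1301.0447.

\bibitem{CieGolSym95}
J.~Cie\'sli\'nski, P.~Goldstein and A.~Sym, \emph{Isothermic surfaces in
$\mathbf{E}^3$ as soliton surfaces}, Phys. Lett. A \textbf{205} (1995),
37--43.

\bibitem{Dar99}
G.~Darboux, \emph{Sur les surfaces isothermiques}, Ann. Sci. \'Ecole
Norm. Sup. (3) \textbf{16} (1899), 491--508.

\bibitem{DimMul00}
A.~Dimakis and F.~M\"uller-Hoissen, \emph{Bi-differential calculi and
integrable models}, J. Phys. A \textbf{33} (2000), 957--974.

\bibitem{Her03}
U.~Hertrich-Jeromin, \emph{Introduction to M\"obius differential
geometry}, London Math. Soc. Lecture Note Ser. 300, Cambridge University
Press, 2003.

\bibitem{San08}
S.D.~Santos, \emph{Special isothermic surfaces}, Ph.D. thesis, University
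of Bath, 2008.

\end{thebibliography}

\end{document}
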